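\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hW}{\widehat{\mathcal{W}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}

\title[Drainage network with branching]{A short proof of the convergence of the drainage network with branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Drainage Network with branching, each open site of $\Z^2$ is joined to the nearest open site on the next level, and in case of a tie both edges are kept with a small probability. Santos, Valle and Zuazn\'abar showed that, when this probability is inversely proportional to the scaling parameter, the diffusively rescaled networks are tight and all their limit points contain a Brownian Net. Ravishankar and Saha later showed that the limit is the Net itself. We give a short proof of both results, including the joint convergence of the leftmost paths, the rightmost paths and their duals. It uses a martingale problem and the inverses of the one-step maps, and needs no coupling with independent walks.
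\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the diffusive scaling limit of a one-dimensional system of branching and coalescing random walks that interact at every distance. Without branching, the natural limit of such systems is the Brownian Web, constructed by Fontes, Isopi, Newman and Ravishankar \cite{finr} after the work of Arratia \cite{a} and of T\'oth and Werner \cite{tw}. See \cite{survey} for a survey.

The Drainage Network is a model of river basins analysed by Gangopadhyay, Roy and Sarkar \cite{grs}. The sites of $\Z^2$ are open independently with probability $p$. Each one drains into the nearest open site on the next level, and ties are broken by a fair coin. Coletti, Fontes and Dias \cite{cfd} showed that the rescaled network converges to the Web. Roy, Saha and Sarkar \cite{rss} added the convergence of a dual network, which lives on the midpoints between consecutive open sites.

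Weak branching turns the Web into the Brownian Net of Sun and Swart \cite{ss}, who obtained it from branching-coalescing simple random walks. Convergence to the Net is also known for genealogies in the spatial $\Lambda$-Fleming--Viot process \cite{efs} and for nonsimple random walks \cite{ssy}.

Santos, Valle and Zuazn\'abar \cite{svz} let the Drainage Network keep both edges of a tie with probability $\fb/n$, where $n$ is the scaling parameter. They proved that the leftmost and rightmost paths and their duals converge, that the whole network is tight, and that every limit point contains a Net. Their proof couples the paths with walks in independent environments at several intermediate scales. They conjectured that the limit is exactly the Net, and this was proved by Ravishankar and Saha \cite{rs}. The argument of \cite{rs} adapts that of \cite{efs}. It rests on a close analysis of the joint motion of two dual paths, whose running time is divided into three categories.

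Our contribution is a simpler proof of these results, based on two observations. First, the interaction of nearby paths does not have to be analysed in order to identify their limit. A one-step computation gives the drifts, shows that distant paths are almost uncorrelated, and gives the order constraints. The occupation times formula then forces the sticky interaction of the limit, and the law is determined. Second, the inverses of the one-step maps define a dual on $\Z+\frac12$ whose paths are ordinary random walks. One exponential submartingale then shows that dual paths which come close actually meet. This is the point left open in \cite[Appendix C]{svz}.

Several ingredients have precedents. Martingale characterizations of coalescing or sticky Brownian motions appear in Evans and Zhou \cite{ez} and in Howitt and Warren \cite{hw}. Norris and Turner \cite{nt} treat compositions of i.i.d.\ monotone maps through the decay of covariances, and reverse time by inverting the maps. Inverse maps and meeting times of dual paths are used for convergence to the Web in \cite{clpz}. The reflection argument in Lemma \ref{lem:mp} is that of \cite[Lemma 2.2]{ss}. The plan of bounding the limit from below by hopping and from above by wedges is also from \cite{ss}; see \cite[Section 6]{survey}. Apart from textbook probability, we use without proof only the facts about the continuum objects stated in Section \ref{sec:net}.

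Section \ref{sec:net} recalls the Web and the Net. Section \ref{sec:model} defines the model and its dual and states the theorems. Section \ref{sec:meet} bounds meeting times, Section \ref{sec:fdd} treats finitely many paths, and Section \ref{sec:proof} completes the proof.

\section{Brownian Web and Brownian Net}\label{sec:net}

\subsection{The space of paths}
A path $\pi$ consists of a starting time $\sigma_\pi\in[-\infty,\infty]$ and a continuous function from $[\sigma_\pi,\infty]\cap\R$ to $[-\infty,\infty]$. The space $\Pi$ of paths carries the metric
\[
d(\pi,\pi')=|\tanh\sigma_\pi-\tanh\sigma_{\pi'}|\vee\sup_{t\ge\sigma_\pi\wedge\sigma_{\pi'}}\frac{|\tanh\pi(t\vee\sigma_\pi)-\tanh\pi'(t\vee\sigma_{\pi'})|}{1+|t|},
\]
and $\mathcal H$ is the space of compact subsets of $\Pi$ with the Hausdorff metric. Rotating the plane by $180^\circ$ gives the spaces $\widehat\Pi$ and $\widehat{\mathcal H}$ for backward paths. Two paths, forward or backward, \emph{cross} if each is strictly to the left of the other at some time.

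By the Arzel\`a--Ascoli theorem, a sequence $(\pi_n)$ is relatively compact unless it has an \emph{asymptotic jump}. This means that, along a subsequence, there are times $\sigma_{\pi_n}\le u_n\le v_n$ with a common finite limit such that $\pi_n(u_n)$ and $\pi_n(v_n)$ tend to different points of $[-\infty,\infty]$.

\subsection{Left-right coalescing Brownian motions}\label{sec:lr}
Fix $\lambda,b>0$. A \emph{left-right pair} is a solution with $L\le R$ of
\begin{align*}
dL&=\one_{\{L\ne R\}}\,dB^l+\one_{\{L=R\}}\,dB^s-b\,dt,\\
dR&=\one_{\{L\ne R\}}\,dB^r+\one_{\{L=R\}}\,dB^s+b\,dt,
\end{align*}
where $B^l,B^r,B^s$ are independent Brownian motions with variance $\lambda^2$. Such a pair exists and is unique in law \cite[Section 2.1]{ss}.

\emph{Left-right coalescing Brownian motions} are defined in \cite[Section 2.2]{ss} as follows. We are given finitely many particles, each of type $l$ or $r$. Merge particles of the same type that occupy the same position. List the particles from left to right, with $l$ before $r$ in case of a tie. Each $l$ that is immediately followed by an $r$ forms a \emph{block} with it, and every other particle is a block by itself. The blocks move independently. A block of two is a left-right pair, and a single $l$ or $r$ is a Brownian motion with variance $\lambda^2$ and drift $-b$ or $b$, respectively. When two different blocks meet, or when a new particle is started, the procedure begins afresh.

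\subsection{The Brownian Net}
A path $\pi$ crosses $\pi'$ from left to right \emph{at time $t$} if there are $t_-<t<t_+$ with $\pi(t_-)<\pi'(t_-)$, $\pi(t_+)>\pi'(t_+)$ and $t=\inf\{u>t_-:\pi(u)>\pi'(u)\}$. We then call $t$ a crossing time of the two paths. A path is obtained by \emph{hopping} among $\pi_1,\dots,\pi_m$ if it follows $\pi_k$ on $[t_{k-1},t_k]$, where $\sigma_{\pi_1}=t_0<\dots<t_m=\infty$ and, for $0<k<m$, $t_k$ is a crossing time of $\pi_k$ and $\pi_{k+1}$.

Let $\hat\pi,\hat\pi'$ be backward paths with $\hat\pi(s)<\hat\pi'(s)$, where $s$ is the smaller of their starting times. Their \emph{wedge} is the open set
\[
\Psi(\hat\pi,\hat\pi')=\{(x,t):\ t<s,\ \hat\pi<\hat\pi'\text{ on }[t,s],\ \hat\pi(t)<x<\hat\pi'(t)\}.
\]
A path $\pi$ \emph{enters $\Psi$ from outside} if $(\pi(u),u)\notin\overline\Psi$ and $(\pi(t),t)\in\Psi$ for some $\sigma_\pi<u<t$.

The following facts are from \cite[Theorems 1.3, 1.5, 1.9, 1.10 and Section 1.7]{ss}; see also \cite[Theorem 2.4]{survey}. They are stated there for $\lambda=b=1$, and the general case follows by a linear change of coordinates.

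\begin{proposition}\label{prop:net}
Let $(l_z,r_z)_{z\in\Q^2}$ be left-right coalescing Brownian motions, with $l_z$ and $r_z$ started at $z$. The following hold almost surely.
\begin{enumerate}[(a)]
\item The closures $\W^l$ of $\{l_z\}$ and $\W^r$ of $\{r_z\}$ are compact; they form the left-right Brownian Web. They determine dual webs $\hW^l,\hW^r\in\widehat{\mathcal H}$, which are the closures of families $\{\hat l_z\}$, $\{\hat r_z\}$ of backward Brownian paths started at the points $z\in\Q^2$. For $a\in\{l,r\}$, no two paths in $\W^a\cup\hW^a$ cross.
\item The closure $\cN$ of the set of paths obtained by hopping among the $l_z$ and $r_z$ is compact; it is the Brownian Net.
\item $\cN$ is the set of paths that enter no wedge $\Psi(\hat r,\hat l)$ with $\hat r\in\hW^r$, $\hat l\in\hW^l$ from outside. Likewise, $\W^a$ is the set of paths that enter no wedge of two paths of $\hW^a$ from outside. The last statement also holds with time reversed and $\W^a$, $\hW^a$ interchanged.
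\end{enumerate}
\end{proposition}

\section{Drainage Network with branching}\label{sec:model}

\subsection{The model and the main results}
Fix $p\in(0,1)$, put $q=1-p$, and let $\epsilon\in[0,1]$. Each site $(x,t)\in\Z^2$ is open with probability $p$ and carries a mark $\theta(x,t)$. The mark equals $0$ with probability $\epsilon$ and each of $\pm1$ with probability $(1-\epsilon)/2$. All these choices are independent.

For any site $(x,t)$, open or not, let $h^-\le h^+$ be the smallest and the largest of the open positions on level $t+1$ at minimal distance from $x$. Define
\[
\big(f^l_t(x),f^r_t(x)\big)=
\begin{cases}
(h^-,h^-)&\text{if }\theta(x,t)=-1,\\
(h^-,h^+)&\text{if }\theta(x,t)=0,\\
(h^+,h^+)&\text{if }\theta(x,t)=1.
\end{cases}
\]
The pairs of maps $(f^l_t,f^r_t)$, $t\in\Z$, are i.i.d., and their law is invariant under spatial translations.

A \emph{trajectory} is a linearly interpolated path $\pi$, started at any site, with $\pi(t+1)\in\{f^l_t(\pi(t)),f^r_t(\pi(t))\}$ at integer times. For $a\in\{l,r\}$, an \emph{$a$-trajectory} is one that always uses $f^a$. The Drainage Network with branching is the set of trajectories started at open sites.

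Now take $\epsilon=\epsilon_n$ and rescale by $(x,t)\mapsto(x/n,t/n^2)$. Let $\cX_n$ be the closure in $\Pi$ of the rescaled network. Let $W^l_n$ and $W^r_n$ be the closures of its subsets of $l$- and $r$-trajectories. The dual sets $\widehat W^l_n,\widehat W^r_n$ of \cite{svz} are recalled in Section \ref{sec:dual}. All these sets are compact, since only finitely many edges meet any bounded region. We assume that $n\epsilon_n\to\fb\in(0,\infty)$, and the limiting objects have the parameters
\[
\lambda^2=\frac{q(1+q^2)}{(1-q^2)^2},\qquad b=\frac{\fb q}{(1+q)^2}=\frac{\fb(1-p)}{(2-p)^2}.
\]

\begin{theorem}\label{thm:lr}
As $n\to\infty$, $(W^l_n,W^r_n,\widehat W^l_n,\widehat W^r_n)$ converges in distribution to $(\W^l,\W^r,\hW^l,\hW^r)$ in $\mathcal H^2\times\widehat{\mathcal H}^2$.
\end{theorem}

\begin{theorem}\label{thm:net}
Jointly with the convergence in Theorem \ref{thm:lr}, $\cX_n$ converges in distribution to the Brownian Net $\cN$. In particular, $(\cX_n)$ is tight and each of its limit points contains a Brownian Net.
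\end{theorem}

Theorem \ref{thm:lr} and the second sentence of Theorem \ref{thm:net} are Theorems 3.6 and 3.7 of \cite{svz}. The convergence of $\cX_n$ is due to \cite{rs}. The case $\fb=0$ is treated in Remark \ref{rem:zero}.

We begin with the properties of a single step. Write $\xi^a(x)=f^a_0(x)-x$.

\begin{lemma}\label{lem:step}
For all $a,a'\in\{l,r\}$ and $x,x',t\in\Z$:
\begin{enumerate}[(i)]
\item $f^l_t(x)\le f^r_t(x)\le f^l_t(x+1)$.
\item $P(|\xi^a(x)|\ge k)=q^{2k-1}$ for $k\ge1$, $E\,\xi^a(x)^2=\lambda^2$, and
\[
E\,\xi^r(x)=-E\,\xi^l(x)=\beta:=\epsilon q/(1+q)^2 .
\]
\item $|\operatorname{Cov}(\xi^a(x),\xi^{a'}(x'))|\le\kappa(|x-x'|)$, where $\kappa$ does not depend on $\epsilon$ and $\kappa(d)\to0$ as $d\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v$ and $w$ be nearest open positions to $x$ and $x+1$, respectively. Adding $(v-x)^2\le(w-x)^2$ and $(w-x-1)^2\le(v-x-1)^2$ gives $v\le w$.

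(ii) We have $|\xi^a(x)|\ge k$ exactly when $2k-1$ given sites are closed, and $\sum_k(2k-1)q^{2k-1}=\lambda^2$. By reflection, $\xi^l(x)$ has the law of $-\xi^r(x)$. Also $\xi^r(x)-\xi^l(x)=2k>0$ with probability $\epsilon p^2q^{2k-1}$. Hence $E\,\xi^r(x)=\epsilon p^2\sum_k kq^{2k-1}=\beta$.

(iii) Put $d=|x-x'|$, $\xi=\xi^a(x)$ and $\xi'=\xi^{a'}(x')$. The variables $\xi\one_{\{|\xi|<d/2\}}$ and $\xi'\one_{\{|\xi'|<d/2\}}$ depend on disjoint sets of sites and marks, so they are independent. By the Cauchy--Schwarz inequality we may take $\kappa(d)=2\lambda\,E[\xi^2;|\xi|\ge d/2]^{1/2}$.
\end{proof}

\subsection{The dual process}\label{sec:dual}
Each $f^a_t$ is nondecreasing and unbounded in both directions. So for $y\in\Z+\frac12$ there is a unique $\hat f^a_t(y)\in\Z+\frac12$ such that
\begin{equation}\label{eq:dual}
f^a_t(x)<y\iff x<\hat f^a_t(y)\qquad\text{for all }x\in\Z .
\end{equation}
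The maps $\hat f^a_t$ are nondecreasing, and $\hat f^r_t\le\hat f^l_t$. A \emph{dual $a$-trajectory} is a linearly interpolated backward path with steps $(y,t+1)\mapsto(\hat f^a_t(y),t)$. Taking $x=y+k-\frac12$ in \eqref{eq:dual} shows that $\hat f^a_0(y)-y\ge k$ if and only if $\xi^a(x)\le-k$. Therefore
\begin{equation}\label{eq:duallaw}
\hat f^a_t(y)-y\ \text{ has the law of }-\xi^a(0).
\end{equation}

Let $\pi$ be any trajectory, let $l,r$ be $l$- and $r$-trajectories, and let $\hat l,\hat r$ be dual ones. Lemma \ref{lem:step}(i) and \eqref{eq:dual} give the following order relations.
\begin{enumerate}[(O1)]
\item If $l(u)<\pi(u)$, then $l\le\pi$ after time $u$. If $\pi(u)<r(u)$, then $\pi\le r$ after time $u$.
\item The paths $l$ and $\hat l$ never meet, and neither do $r$ and $\hat r$.
\item If $\hat r(t)<\pi(t)<\hat l(t)$ at an integer time $t$, then $\hat r<\pi<\hat l$ on $[\sigma_\pi,t]$.
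\end{enumerate}
For (O3), note that $f^l_{t-1}(\pi(t-1))\le\pi(t)\le f^r_{t-1}(\pi(t-1))$, apply \eqref{eq:dual}, and iterate.

The dual of \cite[Section 3.2]{svz} lives on the midpoints of the gaps between consecutive open sites. There, the $a$-edge from a midpoint on level $t+1$ leads to the gap on level $t$ that separates the open sites which $f^a_t$ sends to the left of that midpoint from those it sends to the right. As $f^a_t$ takes only open values, \eqref{eq:dual} shows that these dual paths are exactly the paths $m\hat\pi$. Here $\hat\pi$ is a dual $a$-trajectory, and $m\hat\pi$ is obtained by moving each of its vertices to the midpoint of the gap containing it. The set $\widehat W^a_n$ is the closure of the set of rescaled paths $m\hat\pi$.

\section{Estimates for meeting times}\label{sec:meet}

One estimate covers all the pairs of paths that we need. For two paths of the same type, bounds of this kind are obtained in \cite[Section 4]{svz} from a result of \cite{csst}.

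\begin{lemma}\label{lem:meet}
Start two paths at the same time at distance $d\ge1$. Suppose they are two $a$-trajectories, or two dual $a$-trajectories, or a dual $r$-trajectory on the left and a dual $l$-trajectory on the right. Let $\tau$ be the number of steps until they meet. Then, with $C=12/(pq)^2$,
\[
P(\tau>k)\le Cd\,(\epsilon+k^{-1/2})\qquad\text{for all }k\ge1 .
\]
\end{lemma}

\begin{proof}
Let $D_j$ be the position of the right path minus that of the left path after $j$ steps. By monotonicity, $D$ is a Markov chain on the nonnegative integers. By Lemma \ref{lem:step}(ii) and \eqref{eq:duallaw}, an increment $\Delta$ of $D$ has mean $0$ or $2\beta\le2\epsilon$.

From any positive state, $P(\Delta\ne0)\ge c:=(pq)^2$. For forward paths at $x<x'$, it suffices that $x$ is open and $x'$ is closed on the next level. For dual paths at $y<y'$, put $v=y+\frac12$ and $w=y'-\frac12$. Suppose that, on the current level, $v$ and $w$ are open while $v-1$ and $v-2$ are closed. Then both forward maps send $v-1$ to $v$ and $w$ to $w$. By \eqref{eq:dual}, the left path moves to the left and the right path does not, so $\Delta\ge1$.

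We may assume that $C\epsilon\le1$, and we set $\gamma=\max(C\epsilon,k^{-1/2})\le1$. The function $e^{-s}-1+s$ is nonnegative, and it is at least $\gamma^2/3$ when $|s|\ge\gamma$. Hence, from any positive state,
\[
E\,e^{-\gamma\Delta}\ge1-2\gamma\epsilon+c\gamma^2/3\ge1+c\gamma^2/6=:\rho .
\]
So $\rho^{-(j\wedge\tau)}\exp(-\gamma D_{j\wedge\tau})$ is a submartingale. Comparing its means at times $0$ and $k$ gives
\[
1-\gamma d\le e^{-\gamma d}\le1-(1-\rho^{-k})P(\tau>k).
\]
Since $\rho^k-1\ge ck\gamma^2/6$, we conclude that
\[
P(\tau>k)\le d\Big(\gamma+\frac{6}{ck\gamma}\Big)\le Cd\,(\epsilon+k^{-1/2}).\qedhere
\]
\end{proof}

\section{Convergence of the finite-dimensional distributions}\label{sec:fdd}

Fix finitely many points $(x_i,t_i)\in\R^2$ and signs $s_i$. The sign $-1$ stands for type $l$ and $+1$ for type $r$.

\begin{proposition}\label{prop:fdd}
Let $X^n_i$ be a rescaled trajectory of type $s_i$ whose starting point is deterministic and tends to $(x_i,t_i)$. Then $(X^n_i)_i$ converges in distribution to left-right coalescing Brownian motions started at these points.
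\end{proposition}

We extend every path by a constant before its starting time. The limit will be identified by the following characterization.

\begin{lemma}\label{lem:mp}
Let $(X_i)$ be continuous processes adapted to a common filtration, with $X_i=x_i$ up to time $t_i$. Suppose that for all $i,j$:
\begin{enumerate}[(M1)]
\item $X_i(t)-s_ib(t-t_i)^+$ is a martingale;
\item $d\langle X_i,X_j\rangle=\lambda^2\one_{\{X_i=X_j\}}\,dt$ after time $t_i\vee t_j$;
\item if $s_i\le s_j$ and $X_i(u)\le X_j(u)$ for some $u\ge t_i\vee t_j$, then $X_i\le X_j$ on $[u,\infty)$.
\end{enumerate}
Then the $X_i$ are left-right coalescing Brownian motions.
\end{lemma}

\begin{proof}
The process of Section \ref{sec:lr} satisfies (M1)--(M3), because it does so in each stage of its construction. It therefore suffices to show that these conditions determine the law. Conditionally on the past at a stopping time, the future of a solution is almost surely a solution from the current positions \cite[Theorem 1.2.10]{sv}. By conditioning successively at the times $t_i$, we may assume that all $t_i=0$. We use induction on
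\[
N(x)=\#\{(i,j):s_i\le s_j,\ x_i>x_j\}.
\]

By (M3), particles of the same type that start together stay together, so we keep only one of them. Form the list and the blocks of Section \ref{sec:lr} at time $0$, and let $\tau$ be the first time at which two different blocks meet. The order of the list is preserved up to time $\tau$. So if $\tau<\infty$, two consecutive particles from different blocks meet at time $\tau$. Their types are $ll$, $rr$ or $rl$ and their starting points differ, so this pair is counted in $N(x)$ but not in $N(X(\tau))$. By (M3) no new pair is counted. Thus $N(X(\tau))<N(x)$ on $\{\tau<\infty\}$; in particular $\tau=\infty$ if $N(x)=0$. By induction, it remains to determine the law of the process stopped at $\tau$.

For a block $(L,R)$ put $D=R-L\ge0$, $S=R+L$ and $A(t)=\int_0^t\one_{\{D>0\}}\,du$. By (M2),
\[
\langle D\rangle_t=2\lambda^2A(t),\qquad\langle S\rangle_t=2\lambda^2(2t-A(t)),\qquad\langle D,S\rangle=0 .
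\]
Also by (M2), different blocks have zero covariation up to time $\tau$. So the martingale parts of all the processes $D$, $S$ and of the single particles, stopped at $\tau$, are pairwise orthogonal. By Knight's theorem \cite[Theorem V.1.10]{ry}, on an enlarged probability space they are independent standard Brownian motions evaluated at their respective quadratic variations. Thus, for $t\le\tau$, a single particle is given by $X_i(t)=x_i+B_i(\lambda^2t)+s_ibt$, and a block of two by
\begin{align*}
S(t)&=S(0)+B\big(2\lambda^2(2t-A(t))\big),\\
D(t)&=Y(A(t))+2b\,(t-A(t)),\qquad Y(u):=D(0)+B'(2\lambda^2u)+2bu .
\end{align*}
The term $2b(t-A(t))$ starts at $0$, is nondecreasing, and grows only when $D=0$. Skorokhod's reflection lemma \cite[Lemma VI.2.1]{ry} shows that it equals $\max_{u\le A(t)}Y(u)^-$. Hence, on $[0,\tau]$, $A$ is the inverse of the continuous, strictly increasing function
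\[
v\longmapsto v+\frac1{2b}\max_{u\le v}Y(u)^- .
\]
Therefore $X$ agrees on $[0,\tau]$ with an explicit functional of the independent Brownian motions, and $\tau$ is the first time at which two blocks of this functional meet. This determines the law of the stopped process.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fdd}]
Each $X^n_i$ is a rescaled random walk with i.i.d.\ steps. By Lemma \ref{lem:step}(ii) and Donsker's theorem for triangular arrays, it converges to a Brownian motion with variance $\lambda^2$ and drift $s_ib$.

Let $M^n_i=X^n_i-EX^n_i$. Along the lattice times this is a martingale, and at any fixed time its fourth moment is bounded in $n$. Let $A^n_{ij}$ be the predictable covariation of $M^n_i$ and $M^n_j$, linearly interpolated. Once both paths have started, the slope of $A^n_{ij}$ is the covariance in Lemma \ref{lem:step}(iii), evaluated at their current lattice positions. In particular $A^n_{ij}$ is $\lambda^2$-Lipschitz, so the family $(X^n_i,A^n_{ij})_{i,j}$ is tight.

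Let $(X_i,A_{ij})_{i,j}$ be a limit point, with the filtration that it generates. The moment bound lets martingale and supermartingale properties pass to the limit. Thus (M1) holds and $A_{ij}=\langle X_i,X_j\rangle$.

For (M2) we work after time $t_i\vee t_j$, and we use Skorokhod's representation to make the convergence almost sure. On a compact interval on which $X_i\ne X_j$, the lattice distance between $X_i^n$ and $X^n_j$ tends to infinity uniformly. By Lemma \ref{lem:step}(iii), $A_{ij}$ is constant there. So $dA_{ij}=0$ on $\{X_i\ne X_j\}$. By the occupation times formula \cite[Corollary VI.1.6]{ry}, the measure
\[
d\langle X_i-X_j\rangle=2\lambda^2\,dt-2\,dA_{ij}
\]
does not charge $\{X_i=X_j\}$. So $dA_{ij}=\lambda^2dt$ on that set, and (M2) follows.

For (M3), let $s_i\le s_j$ and consider $X^n_i-X^n_j$ once both paths have started. By Lemma \ref{lem:step}(i), if this difference is at most $0$, it stays so. If it is positive, it is nonnegative after the next step, and that step has mean $(s_i-s_j)\beta/n\le0$. Hence $(X^n_i-X^n_j)^+$ is a supermartingale, and so is $(X_i-X_j)^+$ after time $t_i\vee t_j$. A nonnegative continuous supermartingale stays at $0$ once it gets there, which is (M3). Lemma \ref{lem:mp} now identifies every limit point.
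\end{proof}

\section{Proof of Theorems \ref{thm:lr} and \ref{thm:net}}\label{sec:proof}

All trajectories in this section are rescaled. For $z=(x,t)\in\Q^2$, let $l^n_z,r^n_z$ be the $l$- and $r$-trajectories from the site $(\lfloor nx\rfloor,\lfloor n^2t\rfloor)$. Let $\hat l^n_z,\hat r^n_z$ be the dual ones from $(\lfloor nx\rfloor+\frac12,\lfloor n^2t\rfloor)$.

By Proposition \ref{prop:fdd} and Skorokhod's representation theorem, in the form \cite[Corollary 6.12]{k}, we can place all the networks on one probability space so that almost surely
\[
l^n_z\to l_z\quad\text{and}\quad r^n_z\to r_z\qquad\text{for all }z\in\Q^2,
\]
with $l_z,r_z$ as in Proposition \ref{prop:net}. It suffices to show that every subsequence has a further subsequence along which the five sets of paths converge almost surely to their claimed limits.

We shall use the following density property:
\begin{equation}\label{eq:dense}
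\text{for every }u\in\R,\ \ \{l_z(u):z\in\Q^2,\ \sigma_{l_z}<u\}\text{ is dense in }\R,
\end{equation}
and likewise for the $r_z$. Indeed, if $z\to(x,u)$ from earlier times, then $l_z(u)\to x$, because the compact set $\W^l$ allows no asymptotic jump.

\medskip
\noindent\textbf{Step 1: Compactness.}
We claim that any sequence of trajectories $\pi_n$, one from each network, is relatively compact. Suppose that $u_n\le v_n$ both tend to $u\in\R$, that $\pi_n(u_n)\to x$, and that $\pi_n(v_n)\to x'<x$. By \eqref{eq:dense}, some $l_z$ started before $u$ has $x'<l_z(u)<x$. For large $n$, the paths $\pi_n$ and $l^n_z$ then violate (O1). If $x'>x$, use some $r_z$ instead. This proves the claim. The same argument with (O2) applies to dual $l$-trajectories and to dual $r$-trajectories.

Moreover, if dual trajectories $\hat\pi_n$ converge, then the midpoint paths $m\hat\pi_n$ converge to the same limit. Otherwise there would be lattice times $u_n\to u\in\R$ along which $\hat\pi_n(u_n)$ and $m\hat\pi_n(u_n)$ have different limits. By \eqref{eq:dense}, some $l^n_z(u_n)$ would lie strictly between these two points for large $n$. But $l^n_z(u_n)$ is an open site, and the two points lie in the same gap.

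\medskip
\noindent\textbf{Step 2: Dual paths from rational points.}
We show that $\hat l^n_z\to\hat l_z$ almost surely for $z=(x,t)\in\Q^2$; the proof that $\hat r^n_z\to\hat r_z$ is the same. By Step 1, it is enough to identify an arbitrary limit point $\hat\pi$. It starts at $z$, and by (O2) it crosses no $l_w$. Suppose that $\hat\pi(u)\ne\hat l_z(u)$ for some $u<t$. By \eqref{eq:dense}, some $l_w$ started before $u$ lies strictly between the two paths at time $u$. Since it crosses neither of them, $l_w(t)=x$. Almost surely this happens for no $w\in\Q^2$ with $\sigma_{l_w}<t$.

\medskip
\noindent\textbf{Step 3: Meeting times.}
Let $z=(x,t)$ and $z'=(x',t)$ be rational with $x<x'$. Consider one of the pairs
\[
(l_z,l_{z'}),\quad(r_z,r_{z'}),\quad(\hat l_z,\hat l_{z'}),\quad(\hat r_z,\hat r_{z'}),\quad(\hat r_z,\hat l_{z'}).
\]
Let $T\le\infty$ be the time elapsed until its two paths meet, and let $T_n$ be the same quantity for the approximating pair. Fix $\delta,h>0$. Let $S_n$ be the time elapsed until the approximating paths are within distance $\delta$ at a lattice time. Since the paths converge, $\limsup S_n\le T$ almost surely. By the strong Markov property and Lemma \ref{lem:meet},
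\[
P(T_n>S_n+h)\le C\delta n\big(\epsilon_n+\lfloor hn^2\rfloor^{-1/2}\big)\longrightarrow C\delta\,(\fb+h^{-1/2}).
\]
As $\delta$ is arbitrary, $P(T_n>T+2h)\to0$ for every $h>0$. There are countably many pairs, so we may pass to a further subsequence along which, almost surely,
\begin{equation}\label{eq:T}
\limsup_n T_n\le T\qquad\text{for all these pairs.}
\end{equation}

\medskip
\noindent\textbf{Step 4: There are no extra paths.}
Let $\pi$ be a subsequential limit of trajectories $\pi_n$. We check the wedge condition of Proposition \ref{prop:net}(c). Let $\Psi=\Psi(\hat r,\hat l)$ with $\hat r\in\hW^r$ and $\hat l\in\hW^l$. Suppose that $\sigma_\pi<u<t$ and $(\pi(t),t)\in\Psi$. As $\Psi$ is open, we may take $t$ rational. Choose rationals $x,x'$ with
\[
\hat r(t)<x<\pi(t)<x'<\hat l(t),
\]
and put $z=(x,t)$ and $z'=(x',t)$. For large $n$, (O3) keeps $\pi_n$ strictly between $\hat r^n_z$ and $\hat l^n_{z'}$ back to time $\sigma_{\pi_n}$. In particular these two dual trajectories do not meet during that period. By Step 2 and \eqref{eq:T},
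\[
\hat r_z\le\pi\le\hat l_{z'}\quad\text{and}\quad\hat r_z<\hat l_{z'}\qquad\text{on }(\sigma_\pi,t].
\]
Paths of the same dual web do not cross, so $\hat r\le\hat r_z$ and $\hat l_{z'}\le\hat l$ on this interval. It follows that $(\pi(u),u)\in\overline\Psi$. Thus $\pi$ enters no such wedge from outside, and $\pi\in\cN$.

If the $\pi_n$ are $a$-trajectories, the same argument with two paths of $\hW^a$, and with (O2) in place of (O3), gives $\pi\in\W^a$. With time reversed, it shows that every subsequential limit of dual $a$-trajectories lies in $\hW^a$.

\medskip
\noindent\textbf{Step 5: There are no missing paths.}
Deleting the first step of a trajectory makes it start at an open site and does not change its limit. So $l_z$ and $r_z$ are limits of paths in $W^l_n$ and $W^r_n$. By Steps 1 and 2, $\hat l_z$ and $\hat r_z$ are limits of paths in $\widehat W^l_n$ and $\widehat W^r_n$.

Now let $\pi$ be obtained by hopping among the $l_z$ and $r_z$, and let $t_k$ be one of its hopping times. By (M3), the two paths involved are some $r_w$ and some $l_{w'}$. Their difference $r_w-l_{w'}$ is negative until its first zero and nonnegative afterwards. It cannot vanish on an interval, since its martingale part would be linear and nonconstant there. So $t_k$ is the first zero, and the difference takes positive values arbitrarily soon after $t_k$.

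Consequently, the first lattice time at which $r^n_w\ge l^n_{w'}$ tends to $t_k$. By Lemma \ref{lem:step}(i), the two trajectories occupy the same site at that time. Switching trajectories at these sites gives paths in $\cX_n$ that converge to $\pi$.

\medskip
\noindent\textbf{Conclusion.}
Let $K_n$ be one of $\cX_n,W^l_n,W^r_n,\widehat W^l_n,\widehat W^r_n$, and let $K$ be its claimed limit. Steps 1 and 4 give $\sup_{\pi\in K_n}d(\pi,K)\to0$. By Step 5 and Proposition \ref{prop:net}(a),(b), we have $d(\pi,K_n)\to0$ for all $\pi$ in a dense subset of $K$. Since $K$ is compact, $\sup_{\pi\in K}d(\pi,K_n)\to0$ as well. Hence $K_n\to K$ almost surely along the chosen subsequence, and both theorems are proved.\qed

\begin{remark}\label{rem:zero}
If $n\epsilon_n\to0$, the same proof shows that $\cX_n$ converges to the Brownian Web, as found in \cite{rs}. In that case (M1)--(M3) hold with $b=0$. After an $l$-particle and an $r$-particle meet, their difference is a nonnegative martingale started at $0$, so they coalesce. All particles can thus be given the same type. Every block in Lemma \ref{lem:mp} is then a single particle, and the limit consists of coalescing Brownian motions. Section \ref{sec:proof} applies with $\cN=\W^l=\W^r$ equal to the Web, and no hopping is needed.
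\end{remark}

\end{document}
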